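\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmBp}{Theorem B$'$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbb S}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\eps}{\epsilon}
\newcommand{\VF}{\mathcal{VF}}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\width}{width}

\title{Conformal Examples for Scalar Sphere Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sweeney showed that metrics on the sphere which nearly satisfy the hypotheses of Llarull's theorem, or the scalar curvature and width hypotheses of the Marques--Neves theorem, can split into two spheres in the intrinsic flat limit, or can fail to converge in the Gromov--Hausdorff sense. His proof rests on a refinement of the Gromov--Lawson bending argument. We reprove these results by writing down conformal factors. The splitting example is given by one closed formula, and its $1$-Lipschitz map to the round sphere is the identity. A second formula produces wells and tunnels in an arbitrary manifold, with Sweeney's bounds on scalar curvature, diameter and volume. Each curvature estimate consists of one computation of a Laplacian and one elementary inequality.
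\end{abstract}

\maketitle

\section{Introduction}

Several rigidity theorems single out the round sphere by a lower bound on scalar curvature together with a lower bound on size. Each of them raises a stability question: if the bounds hold up to a small error, must the manifold be close to the sphere? This paper gives short proofs of Sweeney's theorems \cite{Sw}, which show what can go wrong.

Write $g_{rd}$ for the unit round metric on $\bS^n$, $n\ge3$. Llarull \cite{Ll} proved that a smooth $1$-Lipschitz map of nonzero degree from a closed connected spin $n$-manifold with scalar curvature $R\ge n(n-1)$ to $(\bS^n,g_{rd})$ is an isometry. The corresponding stability conjecture, due to Sormani following a question of Gromov (see \cite{Sw}), predicts convergence in the volume preserving intrinsic flat ($\VF$) sense. Besides bounds on diameter and volume, it assumes a lower bound on the areas of closed minimal hypersurfaces. The main theorem shows that this last assumption cannot be dropped.

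\begin{thmA}[Sweeney]
For every $n\ge3$ there are manifolds $M_j=(\bS^n,g_j)$ and constants $D,V$ with
\begin{equation}\label{bounds}
R_{g_j}\ge n(n-1)-\tfrac1j,\qquad \diam(M_j)\le D,\qquad \vol(M_j)\le V,
\end{equation}
such that $M_j$ converges in the $\VF$-sense to a disjoint union $M_\infty$ of two unit round $n$-spheres. There are smooth $1$-Lipschitz maps $f_j:M_j\to(\bS^n,g_{rd})$ of degree one which converge to a $1$-Lipschitz map $f_\infty:M_\infty\to(\bS^n,g_{rd})$.
\end{thmA}

The width of a metric on $\bS^3$ is the infimum, over sweepouts isotopic to the one by horizontal spheres, of the largest area of a slice. The width of $g_{rd}$ is $4\pi$. Marques and Neves \cite{MN} proved that, up to isometry, $g_{rd}$ is the only metric with positive Ricci curvature, $R\ge6$ and width at least $4\pi$. Without the Ricci condition the same example rules out stability.

\begin{thmAp}[Sweeney]
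For $n=3$, the sequence in Theorem A can be chosen with $\width(M_j)\ge4\pi$.
\end{thmAp}

The second pair of examples consists of spheres with many thin wells, after an example of Ilmanen (see \cite{SW}). They converge in the volume above distance below (VADB) sense of \cite{APS}, but not in the Gromov--Hausdorff (GH) sense.

\begin{thmB}[Sweeney]
For every $n\ge3$ there are manifolds $M_j=(\bS^n,g_j)$ satisfying \eqref{bounds} which converge to $(\bS^n,g_{rd})$ in the $\mathrm{VADB}$-sense and the $\VF$-sense, admit smooth $1$-Lipschitz maps of degree one to $(\bS^n,g_{rd})$, and have no $\mathrm{GH}$-convergent subsequence.
\end{thmB}

\begin{thmBp}[Sweeney]
For $n=3$, the sequence in Theorem B can be chosen with $\width(M_j)\ge4\pi$.
\end{thmBp}

For positive stability results, see \cite{ABK,HZ}.

Sweeney derives these theorems from two propositions on attaching wells and tunnels to a manifold. He proves them by refining the constructions of Gromov--Lawson \cite{GL}, Basilio--Dodziuk--Sormani \cite{BDS} and Dodziuk \cite{D}. A plane curve is assembled inductively from circular arcs, smoothed, and used to define a hypersurface. The maps $f_j$ in Theorem A then require a separate construction and a mollification. B\"ar and Dahl \cite{BD} had observed, on the basis of \cite{GL,RS}, that surgery need not lower scalar curvature by much. Recently Frenck, Hanke and Hirsch \cite{FHH} constructed explicit handles, again as hypersurfaces, first in Euclidean space and then in a general manifold by estimating error terms. Their work also covers higher surgeries and mean curvature, which we do not consider.

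Our proof of Theorem A involves no surgery. Let $z$ be the height function on $\bS^n$, let $a=\frac{n-2}2$, and for large $T$ put
\begin{equation}\label{gT}
g_T=\left(1+b^{-a}+\Big(\frac{\cosh T}{T^2\,b}\Big)^{a/2}\right)^{2/a}g_{rd},
\qquad b=\cosh T-z\sinh T .
\end{equation}
These metrics are visibly smooth and larger than $g_{rd}$, so $f_j$ can be the identity. Each of the first two summands, taken alone, defines a unit round sphere. Their sum is not good enough, since its scalar curvature drops to $2^{-4/(n-2)}n(n-1)$ where they are equal. The third summand is a multiple of their geometric mean, and alone it defines a thin tube of scalar curvature at least $T^2$. It dominates the smaller of the first two summands at every point, so its curvature pays for their interaction. The same tube is the neck that keeps the two spheres apart. A local version of the third summand proves both of Sweeney's propositions in full generality. The remaining three theorems of \cite{Sw} are obtained there by combining those propositions with arguments from earlier papers, and we do not revisit these deductions.

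Conformal constructions of necks go back to Schoen and Yau \cite{SY}. The closest earlier work known to us is that of Kobayashi \cite{K}, who attached round spheres by conformal deformations with almost no change in scalar curvature. Adding the conformal factors of two summands is a standard device in gluing constructions for constant scalar curvature \cite{MPU,J}. What we contribute is the choice of the extra summand and the pointwise estimate it permits. Our criterion for intrinsic flat convergence is not new. It is a version of a theorem of Lakzian and Sormani \cite{LS}, and its proof is the one used by Ruviaro \cite{Ru} for disconnected limits.

Section \ref{bg} collects definitions and two lemmas. Section \ref{constr} constructs wells and tunnels in general manifolds. Section \ref{shrink} proves Theorems A and A$'$ and is independent of Section \ref{constr}. Section \ref{many} proves Theorems B and B$'$.

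\section{Background}\label{bg}

Throughout, $n\ge3$, and $C$ denotes a constant that depends only on $n$ and may change from line to line. We write $h_0$ for the unit round metric on $\bS^{n-1}$ and $g_{cyl}=dt^2+h_0$.

\subsection{Conformal changes}
Set
\[
a=\frac{n-2}{2},\qquad q=\frac{n+2}{n-2},\qquad L=-\frac{2(n-1)}{a}\,\Delta_g+R_g ,
\]
and note that $aq=a+2$. For a smooth function $u>0$,
\begin{equation}\label{conf}
\text{the metric } u^{2/a}g \text{ has scalar curvature } u^{-q}Lu .
\end{equation}
Both of our curvature estimates end with the following inequality.

\begin{lemma}\label{absorb}
For $\kappa\in\bR$ and $\eps>0$ there is $K>0$ such that
\[
(\kappa-\eps)(x+y)^q\le\big(\kappa-\tfrac\eps2\big)x^q+Ky^q\qquad\text{for all }x,y\ge0 .
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $x+y=1$. For $y$ near $0$ the inequality holds even with $K=0$. On the rest of $[0,1]$, $y^q$ is bounded away from zero, so a large $K$ works.
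\end{proof}

\subsection{Convergence}
We use the integral currents of Ambrosio and Kirchheim \cite{AK}. Integration over a compact oriented Riemannian manifold $M$ is a current $\cur M$ of mass $\vol(M)$. Pushing forward by a $\Lambda$-Lipschitz map commutes with $\partial$ and multiplies the mass of a $k$-current by at most $\Lambda^k$. The flat distance between two integral currents is the infimum of $\mathbf M(U)+\mathbf M(U')$ over all ways of writing their difference as $U+\partial U'$ with $U,U'$ integral.

A sequence $M_j$ converges to $X$ in the intrinsic flat sense \cite{SW} if all these spaces have distance preserving embeddings in a complete metric space $Z$ in which the flat distance from $\cur{M_j}$ to $\cur X$ tends to zero. If also $\vol(M_j)\to\vol(X)$, the convergence is in the \emph{$\VF$-sense}. Maps $f_j$ on $M_j$ converge to a map $f_\infty$ on $X$ if $f_j(x_j)\to f_\infty(y)$ whenever $x_j\in M_j$ converges in $Z$ to $y\in X$.

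A sequence $(M,g_j)$ converges to $(M,g)$ in the \emph{$\mathrm{VADB}$-sense} if its diameters are bounded, its volumes converge to $\vol(M,g)$, and there are $1$-Lipschitz diffeomorphisms $(M,g_j)\to(M,g)$. Finally, in a GH-convergent sequence of compact spaces, the cardinalities of $1$-separated subsets are uniformly bounded.

\begin{lemma}[cf.\ \cite{LS,Ru}]\label{flat}
Let $(M_j,d_j)$ be closed connected oriented Riemannian $n$-manifolds. Let $X$ be a closed oriented Riemannian $n$-manifold, with a distance $d_X$ that restricts to the Riemannian distance on each component. Let $\Omega_j\subset M_j$ be compact regions with smooth boundary, and let $F_j:\Omega_j\to X$ be orientation preserving embeddings with $|dF_j|\le1$. Suppose that
\begin{enumerate}
\item $\vol(M_j)\to\vol(X)$ and $\area(\partial\Omega_j)$ is bounded;
\item $\vol(M_j\setminus\Omega_j)\to0$ and $\vol(X\setminus F_j(\Omega_j))\to0$;
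\item $|d_j(x,y)-d_X(F_jx,F_jy)|\le\eta_j$ for $x,y\in\Omega_j$, where $0<\eta_j\to0$.
\end{enumerate}
Then $M_j\to X$ in the $\VF$-sense, in a space $Z$ where
\begin{equation}\label{dZ}
d_Z(x,y)=\eta_j+\inf_{\xi\in\Omega_j}\big(d_j(x,\xi)+d_X(F_j\xi,y)\big)\qquad(x\in M_j,\ y\in X).
\end{equation}
\end{lemma}

\begin{proof}
By (3), formula \eqref{dZ} extends $d_j$ and $d_X$ to a distance on $M_j\sqcup X$. Glue these spaces along $X$ and embed the result isometrically in a Banach space $Z$. Then $\|F_j\xi-\xi\|=\eta_j$ for $\xi\in\Omega_j$. The straight line homotopy
\[
H:[0,\eta_j]\times\Omega_j\to Z,\qquad H(s,\xi)=\Big(1-\frac s{\eta_j}\Big)\xi+\frac s{\eta_j}F_j\xi,
\]
does not increase lengths in either variable. Hence it is $2$-Lipschitz on each component of the Riemannian product. Since
\[
F_{j\#}\cur{\Omega_j}-\cur{\Omega_j}=\partial H_\#\cur{[0,\eta_j]\times\Omega_j}+H_\#\cur{[0,\eta_j]\times\partial\Omega_j},
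\]
the flat distance from $\cur{M_j}$ to $\cur X$ is at most
\[
2^{n+1}\eta_j\big(\vol(\Omega_j)+\area(\partial\Omega_j)\big)+\vol(M_j\setminus\Omega_j)+\vol(X\setminus F_j(\Omega_j)),
\]
which tends to zero.
\end{proof}

\section{Wells and Tunnels}\label{constr}

Let $(M^n,g)$ be a Riemannian manifold, not necessarily connected. In polar coordinates about $p\in M$ we have $g=dr^2+r^2h_r$, where the metrics $h_r$ on $\bS^{n-1}$ depend smoothly on $r$ down to $r=0$. We call $\delta>0$ \emph{small at $p$} if $2\delta$ is less than the injectivity radius at $p$ and $h_r\le2h_0$ for $r\le2\delta$. Fix $\kappa\in\bR$ and $j\in\bN$. The following are the two construction propositions of \cite{Sw}.

\begin{prop}[Wells]\label{wells}
Let $d>0$, let $\delta$ be small at $p$, and suppose $R_g\ge\kappa$ on $B=B(p,2\delta)$. There is a smooth metric $g_j\ge g$ on $M$, equal to $g$ outside $B(p,\delta)$, such that $W=(B,g_j)$ has the following properties:
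\begin{enumerate}
\item its scalar curvature is greater than $\kappa-\frac1j$;
\item the distance from $p$ to $\partial W$ is at least $d$;
\item $\diam(W)<C(\delta+d)$ and $\vol(W)<C(\delta^n+d\delta^{n-1})$.
\end{enumerate}
\end{prop}

\begin{prop}[Tunnels]\label{tunnels}
Let $d\ge0$, let $\delta$ be small at $p$ and $p'$, and suppose $R_g\ge\kappa$ on the disjoint balls $B(p,2\delta)$ and $B(p',2\delta)$. These balls can be replaced by a smoothly attached tunnel $N\cong\bS^{n-1}\times[0,1]$ with the following properties:
\begin{enumerate}
\item its scalar curvature is greater than $\kappa-\frac1j$;
\item its two ends are the annuli $\{\delta\le r\le2\delta\}$ about $p$ and $p'$ with the metric $g$, and every path in $N$ joining them has length at least $d$;
\item $\diam(N)<C(\delta+d)$ and $\vol(N)<C(\delta^n+d\delta^{n-1})$.
\end{enumerate}
\end{prop}

In both cases the new manifold is complete if $M$ is, and it has scalar curvature greater than $\kappa-\frac1j$ everywhere if $R_g\ge\kappa$ on $M$.

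\subsection{The conformal factor}
Fix a smooth cutoff $\chi=\chi(r)$ with values in $[0,1]$, equal to $1$ near $p$ and supported in $B(p,\delta)$. For $0<\rho\le\delta$ and $\lambda\ge0$ put
\[
g_{\rho,\lambda}=(1+v)^{2/a}g,\qquad v=\chi(r)\Big(\frac{\rho^2}{r^2+\lambda^2}\Big)^{a/2}.
\]
This is a smooth metric on $B$ if $\lambda>0$, and on $B\setminus\{p\}$ if $\lambda=0$.

\begin{lemma}\label{local}
Suppose $R_g\ge\kappa$ on $B$, and let $\eps>0$. If $\rho$ is sufficiently small, then $g_{\rho,\lambda}$ has scalar curvature at least $\kappa-\eps$ for every $\lambda\ge0$.
\end{lemma}

\begin{proof}
Let $w=\rho^{-a}v$, which does not depend on $\rho$. Near $p$ we have $w=(r^2+\lambda^2)^{-a/2}$, and $|\nabla r^2|^2=4r^2$ gives
\[
-\frac{2(n-1)}a\,\Delta w=(n-1)\Big(\Delta r^2-(n+2)\frac{r^2}{r^2+\lambda^2}\Big)w^q .
\]
Since $\Delta r^2=2n$ at $p$ and $(n-1)(n-2)\ge2$, the right side is at least $\frac32w^q$ on a ball about $p$ that is independent of $\lambda$. Outside this ball, $w$ and $\Delta w$ are bounded uniformly in $\lambda$. Also $R_gw\ge-|\kappa|w\ge-\frac12w^q-\mathrm{const}$, because $q>1$. Hence $Lw\ge w^q-A$ throughout, with $A$ independent of $\lambda$, and so
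\[
L(1+v)\ge\kappa-A\rho^a+\rho^{-2}v^q .
\]
Once $A\rho^a\le\frac\eps2$ and $\rho^{-2}\ge K$, Lemma \ref{absorb} bounds this below by $(\kappa-\eps)(1+v)^q$. Now apply \eqref{conf}.
\end{proof}

We take $\eps=\frac1{2j}$ and $\rho$ as in the lemma. Since $1/a\le2$, lengths are multiplied by
\begin{equation}\label{psi}
\psi=(1+v)^{1/a}\le4\,(1+v^{1/a})\le4\,(1+\rho/r).
\end{equation}
Thus $r\psi\le12\delta$ on $B$. So in the new metric every sphere $\{r=\mathrm{const}\}$ has diameter at most $C\delta$ and area at most $C\delta^{n-1}$. To bound the diameter and volume of a well or tunnel, it therefore suffices to bound its radial length by $C(\delta+d)$.

\subsection{Constructing a well}

\begin{proof}[Proof of Proposition \ref{wells}]
The integral $\int_0^{2\delta}v^{1/a}\,dr$ is continuous in $\lambda>0$. It tends to $\infty$ as $\lambda\to0$ and to $0$ as $\lambda\to\infty$. Choose $\lambda$ so that it equals $d$, and set $g_j=g_{\rho,\lambda}$. The distance from $p$ to $\partial W$ is the radial length $\int_0^{2\delta}\psi\,dr$, which lies between $d$ and $8\delta+4d$ by \eqref{psi}.
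\end{proof}

\subsection{Constructing a tunnel}

\begin{proof}[Proof of Proposition \ref{tunnels}]
Take $\lambda=0$, and take $\rho$ so small that $\chi=1$ on $B(p,\rho)$. With $r=\rho e^{-t}$ we have, for $t\ge0$,
\[
\rho^{-2}g_{\rho,0}=(1+e^{-at})^{2/a}\big(dt^2+h_{\rho e^{-t}}\big).
\]
As $t\to\infty$ this tends in $C^2$, uniformly in $\rho$, to $g_{cyl}$, whose scalar curvature is $(n-1)(n-2)\ge2$. Fix a smooth $\beta:\bR\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For a large $t_0$ independent of $\rho$, the metric
\[
\big(1-\beta(t-t_0)\big)\,g_{\rho,0}+\beta(t-t_0)\,\rho^2g_{cyl}
\]
then has scalar curvature at least $\rho^{-2}$ on $\{t\ge t_0\}$. Its spheres $\{t=\mathrm{const}\}$ obey the same bounds as before. Discard $\{t>t_0+2\}$. By \eqref{psi}, the remaining part of $B$ has radial length at most
\[
8\delta+4\rho\log(2\delta/\rho)+4\rho\,(t_0+2).
\]
For small $\rho$ this is at most $9\delta$, and $\rho^{-2}\ge\kappa$. Do the same at $p'$ with the same small $\rho$. Both pieces end in a round cylinder of radius $\rho$, and we join them by such a cylinder of length $d$.
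\end{proof}

\section{Manifolds with shrinking tunnels}\label{shrink}

In this section $L$ is taken with respect to $g_{rd}$, and $T\ge3$, so that $\cosh T\ge T^2$. The metric \eqref{gT} is $g_T=u^{2/a}g_{rd}$, where
\[
u=1+b^{-a}+v,\qquad v=\Big(\frac{\cosh T}{T^2\,b}\Big)^{a/2},\qquad b=\cosh T-z\sinh T>0 .
\]
Note that $v\ge b^{-a/2}$.

\begin{lemma}\label{curv}
Let $0<\eps\le1$. For all large $T$ we have $R_{g_T}\ge n(n-1)-\eps$.
\end{lemma}

\begin{proof}
From $\Delta z=-nz$ and $|\nabla z|^2=1-z^2$ we get $\Delta b=n(\cosh T-b)$ and $|\nabla b|^2=2b\cosh T-b^2-1$. Therefore, for any $s$,
\[
\tfrac{a}{2(n-1)}\,L(b^{-s})=(a-s)(a+1-s)\,b^{-s}+2s(a-s)(\cosh T)\,b^{-s-1}+s(s+1)\,b^{-s-2}.
\]
Put $\kappa=n(n-1)$. The cases $s=0$ and $s=a$ give $L1=\kappa$ and $L(b^{-a})=\kappa(b^{-a})^q$. For $s=a/2$ all three terms are positive. Keeping only the middle one and using $(n-1)a\ge1$, we get $Lv\ge T^2v^q$. So with $m=\max(1,b^{-a})$,
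\[
Lu\ge\kappa m^q+T^2v^q .
\]
On the other hand $\min(1,b^{-a})\le b^{-a/2}\le v$, so $u\le m+2v$. If $T^2\ge2^qK$, Lemma \ref{absorb} gives
\[
(\kappa-\eps)u^q\le(\kappa-\eps)(m+2v)^q\le\kappa m^q+2^qKv^q\le Lu .\qedhere
\]
\end{proof}

To see the shape of $g_T$, substitute $z=\tanh t$, so that the north pole $p$ is at $t=+\infty$. Then $g_{rd}=\sech^2t\;g_{cyl}$ and $b=\cosh(T-t)/\cosh t$. The addition formula for $\cosh T=\cosh(t+(T-t))$ gives $g_T=\phi^2g_{cyl}$ with
\begin{equation}\label{phi}
\phi^a=\sech^at+\sech^a(T-t)+T^{-a}\big(1+\tanh t\,\tanh(T-t)\big)^{a/2}.
\end{equation}
In particular the M\"obius involution $\sigma:t\mapsto T-t$ of $\bS^n$ is an isometry of $g_T$. Let $\tau=\frac12\log T$, and divide the sphere into two caps and a neck:
\[
U=\{t\le\tau\},\qquad N=\{\tau\le t\le T-\tau\},\qquad \sigma(U)=\{t\ge T-\tau\}.
\]
The complement of $U$ is a round ball about $p$ whose radius $\theta_T$ tends to zero as $T\to\infty$.

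\begin{lemma}\label{shape}
As $T\to\infty$, we have $g_{rd}\le g_T\le(1+o(1))\,g_{rd}$ on $U$, and $\max_N\phi\to0$. The length $\ell_T=\int_\tau^{T-\tau}\phi\,dt$ of the neck satisfies $\frac12\le\ell_T\le C$.
\end{lemma}

\begin{proof}
On $U$ we have $b/\cosh T=1-z\tanh T\ge1-\tanh\tau\ge1/T$. Hence $v\le T^{-a/2}$ and $b^{-a}\le v^2\le T^{-a}$ there. On $N$, formula \eqref{phi} gives
\[
1/T\le\phi\le C\big(e^{-t}+e^{t-T}+1/T\big).
\]
So $\phi\le CT^{-1/2}$ on $N$, and integration gives the bounds on $\ell_T$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemmas \ref{curv} and \ref{shape} we can choose $T_j\to\infty$ so that $g_j=g_{T_j}$ has scalar curvature at least $n(n-1)-\frac1j$ and $\ell_{T_j}$ converges to some $\ell>0$. By Lemma \ref{shape} and the symmetry $\sigma$, the meridians have bounded length, so the diameters are bounded. The volume of the neck and the area of its boundary tend to zero, and $\vol(M_j)\to2\vol(\bS^n,g_{rd})$. This proves \eqref{bounds}.

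Let $M_\infty=S\sqcup S'$ consist of two copies of $(\bS^n,d_{rd})$, where the distance from $x\in S$ to $y\in S'$ is
\[
d_{rd}(x,p)+\ell+d_{rd}(p,y).
\]
Let $\Omega_j=U\cup\sigma(U)$. Define $F_j$ to be the inclusion of $U$ in $S$ on the first cap, and $\sigma:\sigma(U)\to U\subset S'$ on the second. Orient $S$ and $S'$ so that $F_j$ preserves orientation. We have $|dF_j|\le1$, because $g_j\ge g_{rd}$ and $\sigma$ is an isometry of $g_j$. Conditions (1) and (2) of Lemma \ref{flat} hold by the previous paragraph and because $\theta_{T_j}\to0$.

We check (3). If $x,y\in U$, then
\[
d_{rd}(x,y)\le d_j(x,y)\le(1+o(1))\big(d_{rd}(x,y)+\pi\theta_{T_j}\big),
\]
since the part of a round minimizing geodesic that leaves $U$ can be replaced by an arc in $\partial U$. Pairs in $\sigma(U)$ are handled by symmetry. Now let $x\in U$ and $y\in\sigma(U)$. As $g_j$ is a warped product, $d_j(x,y)$ is at least the length of a meridian between the levels of $x$ and $y$, and it exceeds that length by at most $\pi\max_N\phi$. By Lemma \ref{shape}, that length is
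\[
d_{rd}(x,p)+\ell+d_{rd}(p,\sigma y)+o(1),
\]
uniformly in $x$ and $y$. So (3) holds, and $M_j\to M_\infty$ in the $\VF$-sense.

Finally, let $f_j$ be the identity of $\bS^n$. It is smooth, has degree one, and is $1$-Lipschitz because $g_j\ge g_{rd}$. Let $f_\infty$ be the identity on $S$ and the constant $p$ on $S'$; this map is also $1$-Lipschitz. For $\xi\in\Omega_j$ we have $d_{rd}(f_j\xi,f_\infty F_j\xi)\le\theta_{T_j}$. With \eqref{dZ} this gives
\[
d_{rd}\big(f_j(x),f_\infty(y)\big)\le d_Z(x,y)+\theta_{T_j}\qquad(x\in M_j,\ y\in M_\infty),
\]
so $f_j$ converges to $f_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
Since $g_j\ge g_{rd}$, every surface has at least as much area in $g_j$ as in $g_{rd}$. Hence $\width(\bS^3,g_j)\ge\width(\bS^3,g_{rd})=4\pi$.
\end{proof}

\section{Manifolds with many wells}\label{many}

\begin{theorem}\label{manywells}
Let $(M^n,g)$ be closed, connected and oriented, with $R_g\ge\kappa$. There are metrics $g_j\ge g$ with $R_{g_j}>\kappa-\frac1j$ such that $M_j=(M,g_j)$ converges to $(M,g)$ in the $\mathrm{VADB}$-sense and the $\VF$-sense, and has no $\mathrm{GH}$-convergent subsequence.
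\end{theorem}

\begin{proof}
Choose distinct points $p_1,\dots,p_j$ and a radius $\delta\le j^{-2}$, small at each of them, such that the balls $B(p_i,2\delta)$ have disjoint closures. Apply Proposition \ref{wells} with $d=1$ in each ball, and let $\Omega_j$ be the complement of the balls. The total volume of the wells and the area of $\partial\Omega_j$ are at most $Cj\delta^{n-1}$, which tends to zero. In particular $\vol(M_j)\to\vol(M,g)$.

Given $x,y\in\Omega_j$, follow a minimizing $g$-geodesic from $x$ to $y$. Whenever it meets one of the closed balls, travel along the boundary sphere to the last point of the geodesic in that ball. Each ball is used at most once, so
\[
d_g(x,y)\le d_j(x,y)\le d_g(x,y)+Cj\delta .
\]
Every point of $M_j$ lies within distance $C$ of $\Omega_j$, so the diameters are bounded. This proves VADB-convergence. Lemma \ref{flat}, with $F_j$ the inclusion, gives $\VF$-convergence. The $j$ points $p_i$ are at mutual distance at least $2$ in $M_j$, so no subsequence converges in the GH-sense.
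\end{proof}

\begin{proof}[Proof of Theorems B and B$'$]
Apply Theorem \ref{manywells} to $(\bS^n,g_{rd})$ with $\kappa=n(n-1)$. Since $g_j\ge g_{rd}$, the identity is a $1$-Lipschitz map of degree one to the round sphere, and for $n=3$ the width is at least $4\pi$.
\end{proof}

\begin{thebibliography}{MPU}

\bibitem[ABK]{ABK} B. Allen, E. Bryden and D. Kazaras, \emph{On the stability of Llarull's theorem in dimension three}, arXiv:2305.18567.

\bibitem[APS]{APS} B. Allen, R. Perales and C. Sormani, \emph{Volume above distance below}, J. Differential Geom. 126 (2024).

\bibitem[AK]{AK} L. Ambrosio and B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. 185 (2000).

\bibitem[BD]{BD} C. B\"ar and M. Dahl, \emph{Surgery and the spectrum of the Dirac operator}, J. Reine Angew. Math. 552 (2002).

\bibitem[BDS]{BDS} J. Basilio, J. Dodziuk and C. Sormani, \emph{Sewing Riemannian manifolds with positive scalar curvature}, J. Geom. Anal. 28 (2018).

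\bibitem[D]{D} J. Dodziuk, \emph{Gromov--Lawson tunnels with estimates}, in Analysis and Geometry on Graphs and Manifolds, Cambridge Univ. Press, 2020.

\bibitem[FHH]{FHH} G. Frenck, B. Hanke and S. Hirsch, \emph{Surgery and total mean curvature}, arXiv:2601.10617.

\bibitem[GL]{GL} M. Gromov and H. B. Lawson, Jr., \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).

\bibitem[HZ]{HZ} S. Hirsch and Y. Zhang, \emph{Stability of Llarull's theorem in all dimensions}, arXiv:2310.14412.

\bibitem[J]{J} D. Joyce, \emph{Constant scalar curvature metrics on connected sums}, Int. J. Math. Math. Sci. 2003, no. 7.

\bibitem[K]{K} O. Kobayashi, \emph{Scalar curvature of a metric with unit volume}, Math. Ann. 279 (1987).

\bibitem[LS]{LS} S. Lakzian and C. Sormani, \emph{Smooth convergence away from singular sets}, Comm. Anal. Geom. 21 (2013).

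\bibitem[Ll]{Ll} M. Llarull, \emph{Sharp estimates and the Dirac operator}, Math. Ann. 310 (1998).

\bibitem[MN]{MN} F. C. Marques and A. Neves, \emph{Rigidity of min-max minimal spheres in three-manifolds}, Duke Math. J. 161 (2012).

\bibitem[MPU]{MPU} R. Mazzeo, D. Pollack and K. Uhlenbeck, \emph{Connected sum constructions for constant scalar curvature metrics}, Topol. Methods Nonlinear Anal. 6 (1995).

\bibitem[RS]{RS} J. Rosenberg and S. Stolz, \emph{Metrics of positive scalar curvature and connections with surgery}, in Surveys on Surgery Theory, Vol. 2, Princeton Univ. Press, 2001.

\bibitem[Ru]{Ru} C. Ruviaro, \emph{Stability for the Bray--Brendle--Neves scalar sphere rigidity theorem}, arXiv:2611.17263.

\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979).

\bibitem[SW]{SW} C. Sormani and S. Wenger, \emph{The intrinsic flat distance between Riemannian manifolds and other integral current spaces}, J. Differential Geom. 87 (2011).

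\bibitem[Sw]{Sw} P. Sweeney Jr., \emph{Examples for scalar sphere stability}, arXiv:2301.01292.

\end{thebibliography}

\end{document}
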